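# A short proof of Butler's theorem on moduli of Brill–Noether pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler showed that the dual span gives a birational map between the moduli spaces of $\alpha$-stable spanning pairs of types $(1,d,n+1)$ and $(n,d,n+1)$, for $\alpha$ small, on a general curve with $g\ge n^2-1$ or $g=n=2$. We prove this by one count of flags in a trivial bundle. The count treats all ranks and degrees at once, on any Petri curve of genus $g\ge2$. For $g\ge 3$ it also shows that a general linear series has stable kernel bundle, as conjectured for Petri curves by Bhosle, Brambila-Paz and Newstead.

## Introduction

Throughout, $C$ is a smooth connected complex projective curve of genus $g$, with canonical bundle $\omega$. The slope of a vector bundle $E$ is $\mu(E)=\deg E/\operatorname{rank}E$. We call $C$ a *Petri curve* if the multiplication map
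$$H^0(A)\otimes H^0(\omega\otimes A^*)\to H^0(\omega)$$
is injective for every line bundle $A$. By Gieseker's theorem [9], a general curve is Petri.

A *Brill–Noether pair* $(E,V)$ of type $(n,d,l)$ consists of a bundle $E$ of rank $n$ and degree $d$ and an $l$-dimensional subspace $V\subseteq H^0(E)$. A subpair $(F,V')$ consists of a nonzero subbundle $F$ and a subspace $V'\subseteq V\cap H^0(F)$. For rational $\alpha>0$ put
$$\mu_\alpha(E,V)=\frac{d+\alpha l}{n}.$$
The pair is *$\alpha$-stable* if every proper subpair has smaller $\mu_\alpha$. Geometric invariant theory gives a coarse moduli space $G_\alpha(n,d,l)$ of such pairs [12], [14].

**Definition.** We call $(E,V)$ a *spanning pair* if $V$ spans $E$ and $H^0(E^*)=0$. We write $S_\alpha(n,d,l)$ for the open subscheme of $G_\alpha(n,d,l)$ where $V$ spans $E$.

Every pair of rank one is $\alpha$-stable. So for $n\ge1$, $S_\alpha(1,d,n+1)$ is the space of base point free linear series $g^n_d$, and all of these are spanning pairs.

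**Definition.** For a spanning pair $(E,V)$, define $M_{V,E}$ by
$$0\to M_{V,E}\to V\otimes\mathcal O_C\to E\to0 .$$
The *dual span* of $(E,V)$ is $(M_{V,E}^*,V^*)$.

Dualizing the sequence shows that this is a spanning pair of type $(l-n,d,l)$, whose own dual span is $(E,V)$. The question is whether the construction preserves stability for a general pair. Here *general* means lying in an open set that is dense in every component.

**Main Theorem.** *Let $C$ be a Petri curve of genus $g\ge2$, let $n\ge2$, and let $0<\alpha<1/n^2$. For every $d$, the dual span maps $S_\alpha(n,d,n+1)$ isomorphically onto a dense open subscheme of $S_\alpha(1,d,n+1)$. In particular, $S_\alpha(1,d,n+1)_{\rm red}$ and $S_\alpha(n,d,n+1)_{\rm red}$ are birational.*

This contains the Main Theorem of Butler [6], which assumes that $C$ is general and that $g\ge n^2-1$ or $g=n=2$. (For $n=1$ the two spaces are the same.) The sign $\cong$ in his statement denotes birational equivalence, as his abstract and proof show. In §3 we check that it cannot be read as an isomorphism.

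**Remark 1.** Butler first treats complete series, with $d\le g+n$. He then raises the degree by $n$ by twisting, and counts elementary transformations to recover spanned bundles. The case $g=n=2$ needs a separate argument on ruled surfaces. This approach was streamlined by Brambila-Paz [3] and by Bhosle, Brambila-Paz and Newstead [1]. There the twisting step rests on a description of the moduli space for large $\alpha$, including its irreducibility [1, Theorem 3.1].

The restriction on the genus was removed in [2] by combining wall crossing with results obtained by degeneration. Farkas and Larson [7] proved that the general $M_{V,L}$ is stable on a general curve of genus $g\ge3$, by degenerating to reducible curves. The birational statement is deduced from this in [5, Theorem 2.9]. Feyzbakhsh, Novik and Ortega [8] give another proof of stability for $g\ge8$, using Bridgeland stability conditions and curves on K3 surfaces.

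The proof below has no induction on the degree, no degeneration and no wall crossing. It needs neither an existence theorem nor an irreducibility theorem for linear series or pairs.

Its closest precursor is [2, Lemma 4.5]. That lemma counts destabilizing extensions whose quotient pair has type $(s,e,s+1)$, and controls the error term by Clifford's theorem, as we do. Other quotients are handled in [2] by a case analysis in a limited range of degrees. Mistretta [13] also counts destabilizing subbundles, in large degree. The new step here is to regard the destabilizing quotient as a quotient of the trivial bundle and to choose it *before* the linear series. One estimate then covers all quotients.

## §1 Stability Results

The work lies in the following statement.

**Theorem 2.** *Let $C$ be a Petri curve of genus $g\ge2$ and let $n\ge 2$. For general $(L,V)\in S_\alpha(1,d,n+1)$ the bundle $M_{V,L}$ is semistable. If $g\ge3$, it is stable.*

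**Remark 2.** The Main Theorem needs only semistability. The last assertion is Conjecture 9.5 of [1], which to our knowledge was open for arbitrary Petri curves. The previously known cases are listed in [5, Remark 2.4].

Besides Riemann–Roch, Serre duality and the openness of (semi)stability, we use three standard facts. They hold on every curve.

**(A)** If $F$ is a spanned bundle of rank $m$, then $m+1$ general sections span $F$, and $m-1$ general sections give an exact sequence
$$0\to\mathcal O_C^{m-1}\to F\to\det F\to0.$$
Indeed, in both cases dropping rank at a given point is a condition of codimension two on the sections, and $\dim C=1$.

**(B)** Let $0\to F'\to F\to F''\to0$ be an exact sequence of bundles. The dimension of the Quot scheme of $F$ at this point is at least $\chi(F'^*\otimes F'')$ and at most $h^0(F'^*\otimes F'')$ [11, Proposition 2.2.8].

**(C)** (Clifford's theorem.) If $F$ is semistable and $0\le\mu(F)\le 2g-2$, then $h^0(F)\le\operatorname{rank}F+\frac12\deg F$ [4, Theorem 2.1].

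The Petri condition enters only through the next lemma. Its first two parts are well known; for the second see [6, §3] and [1, Lemma 3.2].

**Lemma 1.** *Let $C$ be a Petri curve of genus $g\ge2$. Let $Q$ be a spanned bundle of rank $s\ge1$ and degree $e$ with $H^0(Q^*)=0$, and put $A=\det Q$. Then*

1. $H^1(A\otimes Q)=0$;
2. $\mu(A\otimes Q)\ge g+s+1$;
3. $h^0(Q)\le e-(\frac g2-1)$.

*Proof of Lemma 1.* Choose $s+1$ sections spanning $Q$, by (A), and dualize. This gives
$$0\to Q^*\to W\otimes\mathcal O_C\to A\to0,\qquad \dim W=s+1,$$
and $W\subseteq H^0(A)$ because $H^0(Q^*)=0$. Tensoring with $\omega\otimes A^*$ identifies $H^1(A\otimes Q)^*=H^0(Q^*\otimes\omega\otimes A^*)$ with the kernel of
$$W\otimes H^0(\omega\otimes A^*)\to H^0(\omega).$$
This map is injective, which proves part 1 and gives $h^1(A)\le g/(s+1)$. Hence
$$e=h^0(A)-h^1(A)+g-1\ \ge\ s+\frac{sg}{s+1}.$$
Since $\mu(A\otimes Q)=(s+1)e/s$, this is part 2.

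For $s=1$, part 3 follows from Riemann–Roch and $h^1(A)\le g/2$. Let $s>1$. As $Q$ is spanned and not trivial, $h^0(Q)>s$, so some nonzero section has a zero. This section lies in a line subbundle $B$ of positive degree, and $h^0(B)\le\deg B$ because $C$ is not rational. The bundle $Q/B$ again satisfies the hypotheses, so by induction on $s$,
$$h^0(Q)\le h^0(B)+h^0(Q/B)\le\deg B+(e-\deg B)-(\tfrac g2-1).\qquad\square$$

*Proof of Theorem 2.* Let $P$ be the open subscheme of the Quot scheme of $\mathcal O_C^{n+1}$ consisting of the sequences
$$0\to L^*\to\mathcal O_C^{n+1}\to E\to0$$
in which $E$ is a bundle of rank $n$ and degree $d$ with $H^0(E^*)=0$. Note that $L=\det E$. Dualizing gives a surjective morphism $P\to S_\alpha(1,d,n+1)$, with $E=M_{V,L}^*$. Since (semi)stability is open, it suffices to show that $E$ is (semi)stable on a dense subset of $P$. By (B), every component of $P$ has dimension at least
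$$\chi(L\otimes E)=(n+1)d-n(g-1).$$

Suppose that $E$ is not stable, and let $K$ be a nonzero proper subbundle of largest slope. Then $K$ is semistable and $\mu(K)\ge\mu(E)$. Let $N^*\subset\mathcal O_C^{n+1}$ be the inverse image of $K$. We obtain a flag of subbundles
$$L^*\subset N^*\subset\mathcal O_C^{n+1},\qquad K=N^*/L^*,\qquad Q:=\mathcal O_C^{n+1}/N^*=E/K .$$
Put $r=\operatorname{rank}K$, $s=\operatorname{rank}Q=n-r$, $e=\deg Q$ and $A=\det Q$. As a quotient of $E$, the bundle $Q$ satisfies the hypotheses of Lemma 1. We have $e\ge0$ and $sd-ne\ge0$, so only finitely many $(s,e)$ occur. If $E$ is not semistable, then $sd-ne>0$.

Fix such an $(s,e)$. Let $Z$ be the scheme of all flags with these invariants for which $E$ lies in $P$ and $K$ is semistable. It is open in a relative Quot scheme over $P$. We bound its dimension by choosing $N^*$ first and $L^*$ second. Forgetting $L^*$ maps $Z$ to a Quot scheme of $\mathcal O_C^{n+1}$, and the fibre over $N^*$ is open in a Quot scheme of $N^*$. So (B) gives, at each point $z\in Z$,
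$$\dim_z Z\le h^0(N\otimes Q)+h^0(L\otimes K).\tag{1}$$

*The first term.* The bundle $N$ is spanned, of rank $r+1$ and determinant $A$. By (A) there is an exact sequence
$$0\to Q^{\oplus r}\to N\otimes Q\to A\otimes Q\to0 .$$
Parts 1 and 3 of Lemma 1 give
$$h^0(N\otimes Q)\le\chi(A\otimes Q)+re-r(\tfrac g2-1).\tag{2}$$

*The second term.* Part 2 of Lemma 1, applied to $E$, gives
$$\mu(L\otimes K)\ge\mu(L\otimes E)\ge g+3.$$
So $F=\omega\otimes(L\otimes K)^*$ is semistable of rank $r$ and slope at most $g-5$. If its slope is negative, then $h^0(F)=0$. Otherwise $h^0(F)\le r(g-3)/2$ by (C). Since $h^0(F)=h^1(L\otimes K)$, in either case
$$h^0(L\otimes K)\le\chi(L\otimes K)+r(\tfrac g2-1),\tag{3}$$
and the inequality is strict if $g\ge3$.

Now add (2) and (3). The terms $r(\frac g2-1)$ cancel. Also $\chi(A\otimes Q)=\chi(L\otimes Q)-s(d-e)$ and $\chi(L\otimes Q)+\chi(L\otimes K)=\chi(L\otimes E)$. Therefore
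$$\dim Z\le\chi(L\otimes E)-(sd-ne),$$
with strict inequality if $g\ge3$.

Thus the image of $Z$ is nowhere dense in $P$ if $sd-ne>0$, and also if $sd-ne=0$ and $g\ge3$. Outside these finitely many images $E$ is semistable, and it is stable when $g\ge3$. $\square$

## §2 Main Results

The passage from Theorem 2 to the moduli spaces is formal. We follow [2, Remark 2.4] and give the details.

*Proof of Main Theorem.* Let $(E,W)$ be a pair of type $(n,d,n+1)$ such that $W$ spans $E$. Then $d>0$, since a spanned bundle of degree zero is trivial and has only $n$ independent sections. We claim that $(E,W)$ is $\alpha$-stable if and only if $E$ is semistable.

If a subbundle $F$ has $\mu(F)>\mu(E)$, then
$$\mu(F)-\mu(E)\ge\frac1{n(n-1)}>\alpha\,\frac{n+1}{n},$$
so the subpair $(F,0)$ violates $\alpha$-stability.

Conversely, let $E$ be semistable and let $(F,W')$ be a proper subpair. If $F=E$, then $W'\ne W$ and the required inequality is clear. Otherwise $E/F$ has positive degree and is spanned by $W/W'$. Hence $\dim W/W'>\operatorname{rank}E/F$, that is, $\dim W'\le\operatorname{rank}F$. So
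$$\mu_\alpha(F,W')\le\mu(E)+\alpha<\mu_\alpha(E,W),$$
and the claim follows.

A semistable bundle of positive degree has $H^0(E^*)=0$. So $S_\alpha(n,d,n+1)$ consists exactly of the spanning pairs of this type whose bundle is semistable. The dual span matches these with the points of the open subscheme
$$U=\{(L,V)\in S_\alpha(1,d,n+1): M_{V,L}\text{ is semistable}\}.$$

This bijection also holds for families. In a family of spanning pairs the evaluation map is a surjection of vector bundles, so its kernel is a vector bundle whose formation commutes with base change. The dual span is therefore an isomorphism of the two moduli functors, and it induces an isomorphism of their coarse moduli spaces $S_\alpha(n,d,n+1)$ and $U$. By Theorem 2, $U$ is dense in $S_\alpha(1,d,n+1)$. $\square$

**Example 1** (compare [6, Example 1]). Take $g=n=2$ and $d=4$, so that $V=H^0(L)$. By Riemann–Roch, $L\otimes\omega^*$ has a nonzero section $t$. The pencil $t\cdot H^0(\omega)\subset V$ gives an inclusion $\omega^*\subset M_{V,L}$ of bundles of slope $-2$. So $M_{V,L}$ is never stable, and the last assertion of Theorem 2 does need $g\ge3$. The Main Theorem is unaffected, because it uses only semistability.

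## §3 A Nonexistence Result

We finish by showing that the birational map cannot in general be replaced by an isomorphism. Nothing above depends on this.

**Theorem 3.** *Under the hypotheses of the Main Theorem, suppose that $d>2gn$. Then there is no isomorphism between $S_\alpha(1,d,n+1)_{\rm red}$ and $S_\alpha(n,d,n+1)_{\rm red}$.*

*Proof of Theorem 3.* Let $E$ be the direct sum of $n-1$ line bundles of degree $2g$ and one of degree $d-2g(n-1)>2g$. Then $E$ is spanned, $H^0(E^*)=0$, and $E$ is not semistable. By (A), some $n+1$ sections span $E$, and they are independent because $E$ is not trivial. The dual span of this pair is a point of $S_\alpha(1,d,n+1)$ outside $U$.

An isomorphism as in the statement, followed by the dual span, would give an injective endomorphism of $S_\alpha(1,d,n+1)_{\rm red}$ with image $U$. This is impossible, since an injective endomorphism of a scheme of finite type over $\mathbb C$ is surjective [10, Proposition 10.4.11]. $\square$
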